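\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\d{\mathrm{d}}
\def\bc{\beta_{\rm c}}
\def\rph{r_{\rm ph}}
\def\gtop{\gamma_{\rm top}}

\begin{document}

\title{Sharp limits on the acceleration of string loops by braneworld black holes and naked singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We determine analytically how strongly a current-carrying string loop of energy $E$ and angular momentum parameter $J$ can be accelerated in the Reissner--Nordstr\"om geometry with tidal charge $b$. The ejection Lorentz factor $\gamma$ has so far been known from numerical samples and from the kinematic bound $\gamma\le E/2J$. For black holes we prove that $\gamma^2\le (E/E_*)^2+16$ at every energy. Here $E_*=\bc+J^2/\bc$ if $J$ is smaller than the shadow radius $\bc$, and $E_*=2J$ otherwise. The bound on $\gamma$ is attained up to $O(1/E)$. For loops released from rest we find the exact high-energy limit of the largest $\gamma/E$, for all black holes and for all but at most countably many naked singularity charges. It is the maximum of $\beta/(\beta^2+J^2)$ over a countable set of impact parameters of light, selected by their bending angle. Hence the kinematic bound is generically not reached from rest, and the efficiency saturates at small $J$ for naked singularities as well. The saturated value jumps by a factor between 14 and 19 at $b=1$. A further threshold, between $b=1.945$ and $b=2.025$, matches a drop of the efficiency seen earlier in numerical data.
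}

\maketitle

\section{Introduction}

In the Randall--Sundrum scenario \cite{RS}, the field of a static compact object on the brane can be described by the Reissner--Nordstr\"om (RN) metric, with the squared charge replaced by a tidal charge $b$ of either sign \cite{Dad}. A current-carrying string loop that moves axisymmetrically in such a field can convert the energy of its oscillations into translation along the axis. This transmutation was studied for Schwarzschild black holes by Larsen \cite{Lar}, and the scattering of circular strings was shown numerically to be chaotic in \cite{FL}. Jacobson and Sotiriou proposed the effect as a model of jets \cite{JS}.

The closest earlier work is that of Stuchl\'{\i}k and Kolo\v{s} \cite{SK}. They released loops from rest in the braneworld RN spacetimes and compared the largest Lorentz factor in their numerical samples with the kinematic limit
\beq
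\gamma_{\rm max}=E/2J. \label{kin}
\eeq
For black holes the two separate below $J\sim5$, which they attributed to capture by the horizon. For naked singularities with $b$ near 1 the samples follow (\ref{kin}) up to $\gamma\sim100$, and the efficiency drops suddenly at $b\sim2$. Similar numerical studies cover Kerr spacetimes \cite{KS}, external magnetic fields \cite{Tur} and charged loops \cite{Ote}. To our knowledge, neither a bound that depends on the strong-field geometry nor a formula for the attainable Lorentz factor has been given.

Here we derive both. The guiding idea, that a very fast string moves almost along null geodesics, is known from the scattering of long straight strings \cite{DF,Page}, and circular null strings were studied in \cite{DL}. That approximation does not by itself determine the largest $\gamma$. The Lorentz factor depends on the internal energy of order one that is left in a loop of total energy $E\to\infty$, and the tension acts on this remainder all the way to infinity. We control it by an exact Wronskian identity and a monotonic quantity. Only the last passage of the loop near the centre enters the upper bounds, so they hold however chaotic the earlier motion is.

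The main results are the black hole bound (\ref{main1}), its sharpness (\ref{main2}), and the law (\ref{main3}) for loops released from rest. No numerical integration is used.

\section{Equations of the string loop motion}

We set the mass of the centre and the string tension equal to one, and write
\beq
A(r)=1-\frac2r+\frac b{r^2},\qquad x=r\sin\theta,\qquad y=r\cos\theta,\qquad f(x)=x+\frac{J^2}{x},
\eeq
with $J>0$. For $b\le1$ there is a horizon at $r_+=1+\sqrt{1-b}$, and for $b>1$ a naked singularity. The loop is governed by the Hamiltonian \cite{SK}
\beq
H=\frac12AP_r^2+\frac{P_\theta^2}{2r^2}-\frac{E^2}{2A}+\frac12f(x)^2=0 .
\eeq
A dot denotes the derivative with respect to its affine parameter $\zeta$. The loop is at rest when $\dot r=P_\theta=0$.

As is customary for the Ermakov--Pinney oscillator \cite{EG}, we remove the barrier at $x=0$ by an auxiliary angle $\chi$ with $\dot\chi=J^2/x^2$. Put
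\beq
\xi=x(\cos\chi,\sin\chi),\qquad X=(\xi,y),\qquad L=X\times\dot X,\qquad \lambda=\dot y\,\xi-y\,\dot\xi .
\eeq
The axial component of $L$ is $J^2$, and
\beq
K\equiv|L|^2=|\lambda|^2+J^4=P_\theta^2+\frac{J^4}{\sin^2\theta}. \label{K}
\eeq
The constraint $H=0$ becomes
\beq
E^2=\dot r^2+A\left(\frac N{r^2}+2J^2\right),\qquad N\equiv K+r^2x^2. \label{en}
\eeq
The angular equations are those of a Euclidean particle in the potential $x^2/2$, so $\ddot X+(\xi,0)$ is radial. The radial equation is
$\ddot r=-\frac12(\d A/\d r)(N/r^2+2J^2)+A(K/r^3-x^2/r)$. Together they give
\beq
\ddot\xi=-(1+w)\xi,\qquad \ddot y=-wy, \label{eom}
\eeq
\beq
w=\frac1{r^3}\left[\left(3-\frac{2b}r\right)\frac K{r^2}-x^2+2J^2\left(1-\frac br\right)\right]. \label{w}
\eeq
This system is regular for all $r>0$. It is invariant under $\zeta\to-\zeta$, under $y\to-y$ and under rotations of $\xi$.

From $\dot L=-X\times(\xi,0)$ we obtain $\dot K=2x^2r\dot r-2r^2x\dot x$, and
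\beq
|\dot L|=x|y|,\qquad \dot N=4rx^2\dot r. \label{mono}
\eeq
Thus $N$ grows whenever $r$ does.

To delimit the weak-field region, we call a length $\ell$ \emph{admissible} if $\ell\ge4$ and $|1-b/r|\le\ell/4$ for all $r\ge2\ell$. Every sufficiently large $\ell$ is admissible. For $r\ge2\ell$ we then have $3/4\le A\le9/8$ and
\beq
|w|\le\frac{\ell}{4r^3}\left(\frac{3K}{r^2}+x^2+2J^2\right)\le\frac{\ell E^2}{r^3}. \label{wb}
\eeq
Since $\d(\dot y^2)/\d y=-2wy$, this yields an \emph{escape criterion}. If at some moment
\beq
y=Y\ge2\ell,\qquad \dot y>0,\qquad \dot y^2>2\ell E^2/Y, \label{esc}
\eeq
then $\dot y$ stays positive, and $\dot y^2$ changes by at most $2\ell E^2/Y$ in the entire future.

We call a loop \emph{ejected} if $\dot y$ tends to a nonzero limit $p$, which we may take positive. Then $w=O(\zeta^{-3})$, so $(\xi,\dot\xi)$ approaches a solution $(\xi^0,\dot\xi^0)$ of $\ddot\xi^0=-\xi^0$. This solution traces an ellipse with semi-axes $x_{\rm i}\le x_{\rm o}$, where $x_{\rm i}x_{\rm o}=J^2$. We abbreviate $a=x_{\rm o}\ge J$. The internal energy and the Lorentz factor are \cite{JS,SK}
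\beq
E_0=x_{\rm i}+x_{\rm o}=f(a),\qquad E^2=p^2+E_0^2,\qquad \gamma=E/E_0 .
\eeq

\section{Analysis of the fast string loop motion}

\subsection{Light rays}

Let a prime denote $\d/\d\sigma$, where $\sigma=E\zeta$. Equations (\ref{eom}) take the form
\beq
X''=-\frac{3r-2b}{r^6}\,|X\times X'|^2X+O(E^{-2}), \label{null}
\eeq
uniformly on compact subsets of $r>0$. The limiting solutions are the light rays of the RN metric. They are planar, have the constant impact parameter $\beta=|X\times X'|$, and obey $r'^2=1-\beta^2A/r^2$. If the data $(X,X')$ of a sequence of loops converge as $E\to\infty$, the loops converge to the corresponding ray on compact intervals of $\sigma$.

For $b\le9/8$ there is a photon sphere, with radius and critical impact parameter
\beq
\rph=\frac{3+\sqrt{9-8b}}2,\qquad \bc^2=\frac{\rph^2}{A(\rph)}=\frac{2\rph^3}{\rph-1}.
\eeq
A ray from infinity has a simple turning point (periastron) $r_{\rm p}(\beta)$ in the static exterior in two cases: $b\le1$ with $\beta>\bc$, and $b>1$ with any $\beta>0$ other than $\bc$. There $\d r_{\rm p}/\d\beta>0$. With $u=1/r_{\rm p}$, so that $\beta^{-2}=u^2(1-2u+bu^2)$, the total angle swept by the ray is
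\beq
\Phi(\beta)=2\int_0^{\pi/2}\frac{\d\alpha}{\sqrt D},\qquad D=1-2ug+bu^2h, \label{Phi}
\eeq
where
\[
\nu=\sin\alpha=\frac{r_{\rm p}}r,\qquad g=1+\frac{\nu^2}{1+\nu},\qquad h=1+\nu^2,\qquad \frac34\le\frac gh\le1 .
\]
A straight line has $\Phi=\pi$. Lensing by RN naked singularities is discussed in \cite{Tsu}. We need four properties of $\Phi$.

(i) \emph{For $b\le9/8$ and $\beta>\bc$, the angle $\Phi$ decreases from $\infty$ to $\pi$ with nonzero derivative.} Indeed, $bu<3/4$ there, so $\partial_uD=2(buh-g)<0$. The divergence is the winding of the ray onto the photon sphere.

(ii) \emph{For $b>1$ the equation $\Phi=\pi/2$ has exactly one root $\beta_1$. It is simple, and $0<\Phi<\pi/2$ for $\beta<\beta_1$.} A root exists because $\Phi\to0$ as $\beta\to0$, while $\Phi\to\infty$ as $\beta\uparrow\bc$, or $\Phi\to\pi$ as $\beta\to\infty$ if $b>9/8$. If $bu\le3/2$, then $D\le1$ and $\Phi\ge\pi$. If $bu>3/2$, then $\partial_uD>0$. This gives the remaining assertions.

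(iii) \emph{For a given value $\Phi_*$, all roots of $\Phi(\beta)=\Phi_*$ are simple, except for at most countably many $b>1$.} Since $\partial_b\Phi<0$ at fixed $u$, the equation locally defines $b$ as an analytic function of $u$. Multiple roots occur only at critical values of this function, and an analytic function of one variable has at most countably many of those.

(iv) \emph{With $D_0=1-\frac94u+bu^2$ and $D_1=1-3u+2bu^2$,}
\beq
\pi\left(1-\frac{8u}\pi+\frac32bu^2\right)^{-1/2}\le\Phi\le\pi(D_0D_1)^{-1/4}, \label{encl}
\eeq
\emph{the upper bound being valid when $D_0,D_1>0$.} The lower bound is Jensen's inequality, since $g$ and $h$ have mean values $4/\pi$ and $3/2$. For the upper bound we use
\[
\frac{9+3\nu^2}8-g=\frac{(1-\nu)^2(1+3\nu)}{8(1+\nu)}\ge0,
\]
which gives $D\ge D_0\cos^2\alpha+D_1\sin^2\alpha$. By Gauss's formula, $\Phi$ is then at most $\pi$ divided by the arithmetic-geometric mean of $\sqrt{D_0}$ and $\sqrt{D_1}$. That mean is at least $(D_0D_1)^{1/4}$.

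\subsection{Classification of the spacetimes}\label{class}

The acceleration from rest will be governed by the set
\beq
S_b=\left\{\beta:\ \Phi(\beta)\in\left\{\tfrac\pi2,\tfrac{3\pi}2,\tfrac{5\pi}2,\dots\right\}\cup\{2\pi,4\pi,\dots\}\right\}\cup\{\bc\}, \label{S}
\eeq
where $\bc$ is included only for $b\le9/8$. It is a countable compact subset of $(0,\infty)$. We call $b$ \emph{regular} if all roots in (\ref{S}) are simple. By (i) and (iii), every $b\le1$ is regular, and so are all but at most countably many $b>1$.

For $b>9/8$, the maximum of $\Phi$ over $u$ is continuous and strictly decreasing in $b$. The identity $(9h-8g^2)(1+\nu)^2=(1-\nu)^2(1+4\nu+\nu^2)$ gives $D\ge1-g^2/(bh)\ge1-9/(8b)$. Combining this with (\ref{encl}) at $u=8/(3\pi b)$, we get
\beq
\pi\left(1-\frac{32}{3\pi^2b}\right)^{-1/2}\le\max\Phi\le\pi\left(1-\frac9{8b}\right)^{-1/2}.
\eeq
Hence $\max\Phi=3\pi/2$ at exactly one tidal charge $b_*$, and
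\beq
1.945<\frac{96}{5\pi^2}\le b_*\le\frac{81}{40}=2.025. \label{bstar}
\eeq
There are thus four types of spacetime.
\begin{itemize}
\item $b\le1$. The set $S_b$ consists of $\bc$ and a sequence decreasing to $\bc$.
\item $1<b\le9/8$. The set accumulates at $\bc$, but its smallest element is $\beta_1<\bc$.
\item $9/8<b\le b_*$. The set is finite. Its smallest element is $\beta_1$, and it contains a root of $\Phi=3\pi/2$.
\item $b>b_*$. Here $S_b=\{\beta_1\}$, and $b$ is regular.
\end{itemize}

\subsection{The outgoing leg of an ejected loop}\label{far}

The following estimate links the final state of a loop to its state near the centre. \emph{Let $\ell$ be admissible, and let an ejected loop satisfy}
\beq
a\le\ell,\qquad aE_0\le p^2/15,\qquad aE_0\le\ell p/7. \label{hyp}
\eeq
\emph{Then it can be traced back from infinity to $y=2\ell$, and on this whole leg $\dot r>0$ and}
\beq
\dot y\ge v\equiv\frac{\sqrt3}2p,\qquad x\le1.1\,a,\qquad |\lambda|^2\le a^2\left(p^2+\frac52y^2\right). \label{boot}
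\eeq

The inequalities (\ref{boot}) hold strictly for large $\zeta$, because $\dot y\to p$ and $\limsup x=\limsup|\lambda|/y=a$. Suppose that they hold for $\zeta\ge\zeta_1$, where $y(\zeta_1)=y_1\ge2\ell$. We show that they are strict at $\zeta_1$. By continuity they then extend down to $y=2\ell$. Put $s=\zeta-\zeta_1$, so that $s\le(y-y_1)/v$.

Since $J\le a\le y/2$ and $aE_0=a^2+J^2$, we have
\[
\frac{3K}{r^2}+x^2+2J^2\le\frac{3a^2p^2}{y^2}+8.71a^2+2.75J^2\le\frac{3a^2p^2}{y^2}+9aE_0 .
\]
By (\ref{wb}),
\beq
|w|\le W(y)\equiv\frac\ell4\left(\frac{3a^2p^2}{y^5}+\frac{9aE_0}{y^3}\right).
\eeq

\paragraph{Axial velocity.} We obtain
\beq
|\dot y(\zeta_1)^2-p^2|\le2\int_{y_1}^\infty Wy\,\d y=\frac\ell2\left(\frac{a^2p^2}{y_1^3}+\frac{9aE_0}{y_1}\right)\le\frac{17}{80}p^2<\frac{p^2}4, \label{vel}
\eeq
so the first inequality is strict.

\paragraph{Radius.} Variation of constants gives $\xi(\zeta)=\xi^0(\zeta)-\int_\zeta^\infty\sin(\tilde\zeta-\zeta)\,w\xi\,\d\tilde\zeta$. Hence $\sup x\le a+\delta\sup x$ on $\zeta\ge\zeta_1$, where
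\[
\delta=\int_0^\infty|w|s\,\d s\le\frac1{v^2}\int_{y_1}^\infty (y-y_1)W\,\d y\le\frac43\left(\frac1{128}+\frac3{80}\right)<\frac1{11}.
\]
The second inequality is therefore strict.

\paragraph{Angular momentum.} Let $\psi$ solve $\ddot\psi=-(1+w)\psi$ with $\psi=y$ and $\dot\psi=\dot y$ at $\zeta_1$. The Wronskian $\dot\psi\xi-\psi\dot\xi$ is constant and equals $\lambda(\zeta_1)$. The function $(\dot\psi+i\psi)e^{-is}$ has derivative $-w\psi e^{-is}$ and tends to a limit $z$. Evaluating the Wronskian at infinity, we find the exact relation
\beq
\lambda(\zeta_1)={\rm Re}\,z\ \xi^0(\zeta_1)-{\rm Im}\,z\ \dot\xi^0(\zeta_1)=|z|\,\xi^0(\zeta_1-\arg z). \label{wr}
\eeq
In particular $|\lambda(\zeta_1)|\le a|z|$. Write $\psi=yq$. Since $\dot y(\zeta_1)=p+\int_0^\infty wy\,\d s$,
\beq
z=p+iy_1+\Delta,\qquad \Delta=\int_0^\infty wy\,(1-qe^{-is})\,\d s .
\eeq

By (\ref{eom}), $q$ obeys the damped equation $\ddot q+2(\dot y/y)\dot q+q=0$, with $q=1$ and $\dot q=0$ at $s=0$. Thus $q^2+\dot q^2\le1$, and $|\dot q|=y^{-2}|\int_0^sy^2q\,\d s|\le s$. It follows that
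\[
0\le1-q\cos s\le\min(s^2,2),\qquad |1-qe^{-is}|^2\le2(1-q\cos s).
\]
With the Cauchy--Schwarz inequality this gives $|{\rm Re}\,\Delta|\le I_2$ and $|\Delta|^2\le2I_0I_2$, where
\[
I_0=\int_0^\infty|w|y\,\d s\le\frac{17p^2}{160v}<\frac p8,
\]
\[
I_2=\int_0^\infty|w|y\min(s^2,2)\,\d s\le\frac{\ell a^2p^2}{4y_1v^3}+\frac{9\ell aE_0}{\sqrt2\,v^2}<1.44\,\frac{\ell^2}p .
\]
For the two terms of $W$ we used, respectively, $\int_{y_1}^\infty(y-y_1)^2y^{-4}\d y=1/(3y_1)$ and $\int_0^\infty\min(v^{-2},2y^{-2})\,\d y=2\sqrt2/v$. We conclude that
\beq
|{\rm Re}\,\Delta|<1.44\,\ell^2/p,\qquad |\Delta|<0.6\,\ell. \label{Delta}
\eeq
Hence $|z|^2\le p^2+2.88\ell^2+(y_1+0.6\ell)^2\le p^2+2.41y_1^2$, and the third inequality is strict. This proves (\ref{boot}).

Finally, $yr\dot r=r^2\dot y-\xi\cdot\lambda$. By (\ref{hyp}) and (\ref{boot}), $|\xi\cdot\lambda|\le1.1a^2(p+1.6y)<0.41\,py^2$. Therefore $\dot r>0$.

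\subsection{Two families of trajectories}\label{fam}

We now construct loops that converge to prescribed rays as $E\to\infty$. All estimates are uniform when the parameters $\beta$ and $y_0$ range over compact subsets of $(0,\infty)$. In the $(\xi_1,y)$ plane we use a real angle $\vartheta$, defined by $\xi_1=r\sin\vartheta$ and $y=r\cos\vartheta$.

\paragraph{Outgoing family.} Let $\xi_\beta(\zeta)=(\beta\cos\zeta,\,J^2\beta^{-1}\sin\zeta)$, and take an admissible $\ell>\max(\beta,J^2/\beta)$. At $\zeta=1$ prescribe $y=E$, $\xi=\xi_\beta$ and $\dot\xi=\dot\xi_\beta$. The constraint (\ref{en}) has one positive root $\dot y=E+O(1/E)$, which is continuous in $\beta$.

By (\ref{esc}) the loop is ejected, and (\ref{wb}) gives $\int_1^\infty|w|\,\d\zeta=O(1/E)$. So $\xi$ and $\dot\xi$ stay bounded. Then $K/r^2=O(1)$, and (\ref{wb}) improves to $w=O(y^{-3})$ and $\int_1^\infty|w|\,\d\zeta=O(E^{-3})$. Consequently
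\beq
\xi^0=\xi_\beta+O(E^{-3}),\qquad E_0=f(\beta)+O(E^{-3}),\qquad p=E+O(1/E). \label{E0}
\eeq

For large $E$, section \ref{far} applies. By (\ref{vel}), $p/\dot y=1+O(y^{-3})+O(E^{-2})$, so the loop crosses $y=2\ell$ at $\zeta_1=1-\int_{2\ell}^E\d y/\dot y=O(1/E)$. At that moment (\ref{wr}) and (\ref{Delta}) give
\beq
\lambda=\big(\beta E+O(1/E),\ O(1)\big). \label{lam}
\eeq
By (\ref{boot}), the data $(X,X')$ at $y=2\ell$ are bounded, and any limiting ray stays at a bounded distance from the axis as $y\to\infty$. The family therefore converges to the ray of impact parameter $\beta$ along which $\vartheta$ decreases to $0$. Its periastron, if there is one, is at $\vartheta=\Phi(\beta)/2$.

\paragraph{Released family.} At $\zeta=0$, with $\chi=0$, release the loop from rest at height $y_0$. Take for its radius the largest root $x_0=E+O(1)$ of $\sqrt Af=E$, which is continuous in $y_0$ for large $E$.

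Fix $0<\epsilon<1/3$. While $r\ge\epsilon E/2$ we have $w=O(1/E)$. Thus, up to $\zeta=\arccos\epsilon$, the functions $\xi/E$ and $y$ agree with $(\cos\zeta,0)$ and $y_0$ to $O(1/E)$, together with their derivatives. At the end of this stage $r=\epsilon E+O(1)$ and $\lambda/E=(y_0\sqrt{1-\epsilon^2},0)+O(1/E)$.

Next follow the loop down to a fixed radius $R\ge\max(2\ell,4y_0)$. As long as $|L|\le2y_0E$, (\ref{en}) gives $\dot r<-E/2$. The direction $X/r$ turns at the rate $|L|/r^2$, so by radius $r$ it has turned through at most $4y_0/r$. Hence $|y|\le5y_0+o(1)$. By (\ref{mono}), $L/E$ changes by at most $5y_0\epsilon^2+o(1)$, and the assumption $|L|\le2y_0E$ persists.

Since $\epsilon$ is arbitrary, $\lambda/E\to(y_0,0)$ at $r=R$. The family therefore converges to the ray of impact parameter $y_0$ along which $\vartheta$ decreases from $\pi/2$. Its periastron, if there is one, is at $\vartheta=\pi/2-\Phi(y_0)/2$.

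This ray leaves with $y'\to\sin\Phi(y_0)$. If $\sin\Phi(y_0)\ne0$, the criterion (\ref{esc}) with arbitrarily large $Y$ shows that the loop is ejected and that
\beq
\lim_{E\to\infty}1/\gamma=|\cos\Phi(y_0)|. \label{prof}
\eeq
This locates the peaks of $\gamma$ as a function of the release height. Their heights require the finer analysis below.

\section{Maximal ejection speed in the black hole spacetimes}

Let $b\le1$. Traced backwards, some ejected trajectories reach $r_+$ with $\dot r>0$ all the way. They describe loops that come out of the past horizon or are launched outwards from the start, and we exclude them. All other ejected loops will be called \emph{scattered}. They include every ejected loop that was released from rest or came from infinity. Define
\beq
E_*=\min_{x\ge\bc}f(x)=\begin{cases}\bc+J^2/\bc,&J\le\bc,\\ 2J,&J\ge\bc.\end{cases}
\eeq

\emph{For all $b\le1$, $J>0$ and $E$, every scattered loop obeys}
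\beq
x_{\rm o}^2\ge\bc^2\left(1-\frac{16}{\gamma^2}\right),\qquad \gamma^2\le\frac{E^2}{E_*^2}+16. \label{main1}
\eeq
\emph{For fixed $b$ and $J$, the supremum over scattered loops is}
\beq
\sup\gamma=\frac E{E_*}+O(1/E)\qquad(E\to\infty). \label{main2}
\eeq

We first check that $\ell=\bc$ is admissible. Since $\rph\ge2$, we have $\bc\ge4$, which suffices for $b\ge0$. For $b<0$ we need $4\bc+2|b|\le\bc^2$. In that case $\rph>3$, $2|b|=\rph^2-3\rph$ and $2\rph^2+2\rph<\bc^2<3\rph^2$. Hence $4\bc+2|b|<\rph^2+4\rph<\bc^2$.

Put $\eta=a/\bc$ and suppose, contrary to the first inequality in (\ref{main1}), that $\gamma^2(1-\eta^2)>16$. Then $\eta<1$ and $p^2/E_0^2=\gamma^2-1\ge15/(1-\eta^2)$. Therefore
\[
aE_0\le E_0^2\le\frac{p^2}{15},\qquad \frac{aE_0}{\bc p}\le\frac{\eta\sqrt{1-\eta^2}}{\sqrt{15}}<\frac17,
\]
and (\ref{hyp}) holds. Let $N_1$ be the value of $N$ at $y=2\bc$ on the outgoing leg. From (\ref{boot}) and the identity $J^4+a^2p^2=a^2(E^2-2J^2)-a^4$ we get
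\begin{align}
N_1&\le J^4+a^2(p^2+10\bc^2)+1.21a^2(4\bc^2+1.21a^2)\nonumber\\
&\le a^2(E^2-2J^2)+15.31\,a^2\bc^2. \label{N1}
\end{align}

Trace the loop further back. While $\dot r>0$ we have $N\le N_1$ by (\ref{mono}). Outside the horizon $0<A<1$ and $A/r^2\le\bc^{-2}$, so
\[
\dot r^2\ge E^2-2J^2-N_1/\bc^2 .
\]
If the right-hand side were positive, the loop would not be scattered. Thus $\bc^2(E^2-2J^2)\le N_1$, and (\ref{N1}) gives $(1-\eta^2)(E^2-2J^2)\le15.31a^2$. But $2J^2\le E_0^2/2\le E^2/32$. Hence $(1-\eta^2)E^2<16a^2\le16E_0^2$, a contradiction.

The second inequality in (\ref{main1}) follows from the first. If $a\ge\bc$, then $E_0\ge E_*$. Otherwise $J\le a<\bc$, and $E_0/E_*=f(a)/f(\bc)\ge\eta$ because $f(x)/x$ decreases. Then $\gamma^2-E^2/E_*^2\le\gamma^2(1-\eta^2)\le16$.

It remains to prove the lower estimate in (\ref{main2}). Take the outgoing family with $\beta=\max(J,\bc)+c/E^2$ and trace it back from $y=2\ell$. By (\ref{lam}) and $\d N/\d r\le4r^3$, we have $N\ge\beta^2E^2-C$ as long as $\dot r>0$. For large $E$ the constant $C$ does not depend on $c$. Choosing $c>C/(2\bc)$ gives $N>\bc^2E^2$, which is incompatible with (\ref{en}) at $r=\rph$. The loop is therefore scattered. By (\ref{E0}) it has $E_0=E_*+O(E^{-2})$, which proves (\ref{main2}).

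Unlike (\ref{kin}), the bound (\ref{main1}) stays finite as $J\to0$. For a Schwarzschild black hole $\bc=3\sqrt3$, and for every $J$ we get $\gamma<6.3$ at $E=25$ and $\gamma<10.5$ at $E=50$. The samples of \cite{SK} give about $4$ and $8$. The departure from (\ref{kin}) sets in at $J=\bc\doteq5.196$, in agreement with the value $J\sim5$ found there. Reaching $\gamma=100$ requires $E>519$ for $b=0$, and $E>399$ for any $b\le1$.

\section{Maximal ejection speed of string loops released from rest}

Now let $b$ be arbitrary. Let $\gtop(E,J,b)$ be the supremum of $\gamma$ over all ejected loops released from rest, at any position in the static exterior and with any number of passages near the centre.

\emph{For every regular $b$ and every $J>0$,}
\beq
\lim_{E\to\infty}\frac{\gtop}E=\max_{\beta\in S_b}\frac{\beta}{\beta^2+J^2}. \label{main3}
\eeq
\emph{For the remaining $b$, the upper limit is at most this maximum, and the lower limit is at least the supremum over the simple roots in $S_b$. If only releases with $x_0\ge J$ are allowed, the same holds with the angles $2\pi,4\pi,\dots$ omitted from (\ref{S}).}

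\subsection{The upper estimate}

Consider a sequence of released and ejected loops with $E\to\infty$ and $E_0\to\bar E_0<\infty$. It suffices to find $\beta\in S_b$ with $f(\beta)\le\bar E_0$.

Choose an admissible $\ell>\bar E_0$. Section \ref{far} applies for large $E$, and we put $\sigma=0$ at $y=2\ell$ on the outgoing leg. A subsequence converges to a light ray. By (\ref{wr}) and (\ref{Delta}), its impact parameter is $\beta=\lim|\xi^0(\zeta_1)|$. Since $f\le E_0$ on $[x_{\rm i},x_{\rm o}]$, we have $f(\beta)\le\bar E_0$, and in particular $\beta>0$. The plane of the ray contains the axis because $J^2/E\to0$. By (\ref{boot}), the ray leaves parallel to the axis.

If $\beta=\bc$, we are done. If $b\le1$ and $\beta<\bc$, the ray traced backwards crosses the horizon with $r'>0$. For large $E$ the loops do so too, which is impossible for released loops. In all other cases the ray has a periastron, and $\vartheta$ decreases along it from $\Phi(\beta)$ to $0$. If $\cos\Phi(\beta)=0$, then $\beta\in S_b$.

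Suppose that $\cos\Phi(\beta)\ne0$. As $\sigma\to-\infty$ we have $|y|\to\infty$ and $|y'|\to|\cos\Phi|$. After reflection in the equatorial plane if necessary, the time-reversed loops satisfy (\ref{esc}) at some fixed $\sigma_*<0$ for all large $E$. They cannot be at rest for $\sigma\le\sigma_*$, nor for $\sigma\ge0$.

The moments of release therefore lie in $[\sigma_*,0]$. They converge to the periastron of the ray, which is its only point with $r'=0$. At release $P_\theta=0$, so (\ref{K}) gives $\sin\theta=J^2/|L|\to0$. The periastron thus lies on the axis, which means that $\Phi(\beta)$ is a multiple of $2\pi$. Again $\beta\in S_b$. In this last case $x_0\to0$, so it does not arise for releases with $x_0\ge J$.

\subsection{Trajectories that attain the limit}

Let $\beta_*$ be a simple root in (\ref{S}). For all large $E$ we construct a released loop with $E_0$ arbitrarily close to $f(\beta_*)$. This suffices, since by (i) the point $\bc$ is a limit of simple roots at odd multiples of $\pi/2$.

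The limiting rays have $r''>0$ at the periastron. For parameters near $\beta_*$, the loops of section \ref{fam} therefore have a nearby periastron. Its data depend continuously on the parameter and converge uniformly as $E\to\infty$.

\paragraph{The case $\Phi(\beta_*)=\pi/2+k\pi$.} We join the two families at the periastron. Apply the symmetry $X\to(-1)^kX$ to the outgoing family, which moves its limiting periastron to $\vartheta=\Phi(\beta)/2-k\pi$. At $y_0=\beta=\beta_*$ the two limiting rays coincide.

Their common periastron has $\sin^2\vartheta=1/2$ and so lies off the axis. Near it $\theta=\pm\vartheta+{\rm const}$, and $P_\theta$ has the same sign in both families. Consider the differences of $r$ and of $\theta$ between the two periastra. They define a continuous map of $(y_0,\beta)$, which converges uniformly to
\beq
\left(r_{\rm p}(y_0)-r_{\rm p}(\beta),\ \pm\left[\Phi(\beta_*)-\frac{\Phi(y_0)+\Phi(\beta)}2\right]\right).
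\eeq
This limit vanishes at $(\beta_*,\beta_*)$ with Jacobian $\mp(\d r_{\rm p}/\d\beta)(\d\Phi/\d\beta)\ne0$. By stability of the Brouwer degree, for large $E$ the exact map has a zero in any prescribed neighbourhood of that point.

At the zero both loops have the same $r$, the same $\theta$, and $\dot r=0$. By (\ref{en}) and the agreement of signs they also have the same $P_\theta$. They are thus one trajectory. It starts from rest at $x_0=E+O(1)$ and is ejected with $E_0=f(\beta)+O(E^{-3})$.

\paragraph{The case $\Phi(\beta_*)=2k\pi$.} Here the outgoing family suffices. Its periastron value of $P_\theta$ is continuous in $\beta$, because $J>0$ keeps the loop off the axis. For $\beta\ne\beta_*$ close to $\beta_*$,
\[
P_\theta/E\to-\beta\,{\rm sign}\sin(\Phi(\beta)/2),
\]
and this limit has opposite signs on the two sides of $\beta_*$. For large $E$, therefore, $P_\theta$ vanishes at some $\beta$ arbitrarily close to $\beta_*$. That loop is at rest at its periastron, and (\ref{E0}) gives its $E_0$. The proof of (\ref{main3}) is complete.

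\subsection{Dependence on the tidal charge}

For regular $b$, (\ref{main3}) gives
\beq
\lim_{E\to\infty}\frac{\gtop}{\gamma_{\rm max}}=\max_{\beta\in S_b}\frac{2J\beta}{\beta^2+J^2}.
\eeq
This equals one only for the countably many values $J\in S_b$. For black holes with $J\le\bc$ the maximum is at $\bc$, so release from rest already attains (\ref{main2}) to leading order.

For every $b>1$ and $J\le\beta_1$ the maximum is at the simple root $\beta_1$. Hence, with no exceptional charges,
\beq
\lim_{J\to0}\lim_{E\to\infty}\frac{\gtop}E=\begin{cases}1/\bc,&b\le1,\\ 1/\beta_1,&b>1.\end{cases} \label{sat}
\eeq

The constant $\beta_1$ can be enclosed by (\ref{encl}). For $b$ slightly above $1$, we have $\Phi>\pi/2$ at $u=2.49$ and $\Phi<\pi/2$ at $u=2.70$, whence $3.7<1/\beta_1<4.6$. At $b=1$ we have $1/\bc=1/4$. The limit (\ref{sat}) thus jumps by a factor between $14$ and $19$ when the horizon disappears. For $b=1.14$, the value used in \cite{SK}, the choices $u=2.26$ and $u=2.43$ give $3.4<1/\beta_1<4.2$.

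A further discontinuity occurs at $b_*$, where the rays with $\Phi=3\pi/2$ disappear. We verify this for $J=2$, the value used in the scan over $b$ in \cite{SK}. At $b=b_*$ such a ray has $D\le4/9$ somewhere. Since $D>1-3u$, it has $u>5/27$. With $A\ge1-1/b_*>0.48$ this gives $\beta<8$. The lower bound in (\ref{encl}) at $u=1.45$ gives $\beta_1<1/2$. Therefore $\beta_1<\beta<J^2/\beta_1$, which is equivalent to $f(\beta)<f(\beta_1)$. The roots of $\Phi=3\pi/2$ accumulate at such a $\beta$ as $b\uparrow b_*$, and they are absent for $b>b_*$. The right-hand side of (\ref{main3}) thus drops discontinuously at $b_*$.

These are high-energy statements, so a comparison with the samples of \cite{SK} at $E=25$ is only indicative. It is nevertheless close. For $b=1.14$ we find $85<E/\beta_1<105$, against the reported $\gamma\sim100$, and the reported drop at $b\sim2$ agrees with (\ref{bstar}).

\section{Conclusions}

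Although the string loop motion is chaotic, its extreme outcomes are fixed by the optics of the spacetime. We have established the following.

\begin{itemize}
\item A loop scattered by a braneworld RN black hole to a large Lorentz factor must oscillate out to almost the shadow radius or beyond. This gives $\gamma^2\le(E/E_*)^2+16$ at all energies. The constant $16$ is not optimized, but $E_*$ cannot be improved.

\item For release from rest, the largest Lorentz factor is asymptotically $E/\min_{S_b}f$. The relevant light rays either join the equatorial direction to the axial one, or cross the axis at their periastron.

\item The close agreement of $\gtop$ with $E/2J$ found numerically for naked singularities is not an exact law. The high-energy efficiency $\gtop/E$ saturates at $1/\beta_1$ as $J\to0$. Here $\beta_1$ belongs to the ray that the repulsive core turns through a right angle. Near-extreme naked singularities are efficient because $\beta_1$ is much smaller than the shadow radius of any black hole of the same mass.

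\item Above a tidal charge $b_*$ with $1.945<b_*\le2.025$, this repelled ray is the only one that remains.
\end{itemize}

The results concern axisymmetric test strings, and they apply equally to neutral loops in the charged RN spacetimes with $b=Q^2$. We have not obtained a rate of convergence in (\ref{main3}), and we do not claim that the two limits in (\ref{sat}) can be interchanged. The contribution of multiple roots at the non-regular charges, and the extension to rotating backgrounds, remain open.

\end{document}
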